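\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\pf}{\noindent{\em Proof.}\ }
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\noin}{\noindent}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
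\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\flr}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\MDM}{\underline{\mathbf{M}}\mathbf{DM}^{\mathrm{eff}}}
\newcommand{\MNST}{\underline{\mathbf{M}}\mathbf{NST}}
\newcommand{\MOm}{\underline{\mathrm{M}}\Omega}
\newcommand{\Ztr}{\ZZ_{\mathrm{tr}}}
\newcommand{\cube}{\overline{\square}}

\begin{document}

\title{Hodge Cohomology with Modulus in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Hodge cohomology with modulus is representable in the category of motives with modulus over every perfect field, without assuming resolution of singularities. Along the way we show, over any field, that logarithmic forms with rounded real pole orders have cohomology invariant under arbitrary modifications of the boundary.
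\end{abstract}

\section*{Introduction}

\subsection{The goal}

Let $X$ be a smooth variety over a field $k$ and $D$ an effective divisor whose support $S$ has simple normal crossings. Put $U=X\setminus S$. The \textit{Hodge cohomology with modulus} of $(X,D)$ consists of the groups
\begin{equation}\label{Eq:Hodge}
H^i\big(X,\Om^q_X(\log S)(D-S)\big).
\end{equation}
For $D=S$ this is logarithmic Hodge cohomology. The colimit over all $D$ with support $S$ is the Hodge cohomology of $U$.

These groups depend on the multiplicities of $D$, so Voevodsky's motive of $U$ cannot determine them. Kahn, Miyazaki, Saito and Yamazaki \cite{KMSY1,KMSY3} built the category $\MDM(k)$ of \textit{motives with modulus} to accommodate invariants of this kind, and a basic test of their theory is whether \eqref{Eq:Hodge} is representable in it. The difficulty is that $\MDM(k)$ allows $X$ to be singular along $D$, and it inverts every proper modification of $X$ which is an isomorphism over $U$. One therefore has to control cohomology on all such modifications. One also has to prove, for all pairs, that it is unchanged by taking the product with $\cube=(\PP^1,\infty)$.

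\medskip
Kelly and Miyazaki \cite{KM1,KM2} proved representability in characteristic zero, using resolution of singularities and weak factorization. Koizumi \cite{Ko} gave a general proof of invariance under blowups in smooth centers, which covers rational multiplicities and Witt vectors. To deduce representability in positive characteristic he still has to assume resolution. In \cite{KMS} the hypothesis is avoided by working in a different category, built from normal crossing pairs and smooth centers only. Resolution in large characteristic has recently been reported in \cite{PS}. We make no use of it.

\medskip
In this paper we remove the hypothesis. For every perfect field $k$ and every $q\geq0$ we construct an object $\MOm^q$ such that
\[ \Hom_{\MDM(k)}\big(M(X,D),\MOm^q[i]\big)=H^i\big(X,\Om^q_X(\log S)(D-S)\big) \]
for all $(X,D)$ as above (Thm.\ref{Thm:Rep}). The same holds for Witt vector cohomology with modulus (Thm.\ref{Thm:Witt}).

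The geometric content is a product formula, valid over any field, in which one factor may be arbitrarily singular along its boundary (Thm.\ref{Thm:Product}). It has the following consequence. Let $\mu:X'\to X$ be any proper morphism which is an isomorphism over $U$, with $X'$ smooth and $S'=\mu^{-1}(S)$ a simple normal crossing divisor. Then
\begin{equation}\label{Eq:Intro-push}
R\mu_*\,\Om^q_{X'}(\log S')(\flr{\mu^*A})=\Om^q_X(\log S)(\flr{A})
\end{equation}
for every real divisor $A$ supported on $S$. In characteristic zero one proves such formulas by factoring $\mu$ into smooth blowups and blowdowns, as in \cite[\S1]{Yu}. In positive characteristic the closest unconditional results known to us are those of Chatzistamatiou and R\"ulling \cite{CR} on the structure sheaf and the canonical sheaf, and of Annala, Hoyois and Iwasa \cite{AHI} on logarithmic cohomology with reduced boundary.

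\medskip
Our method is to pass to the limit of all modifications and to measure poles there by Temkin's K\"ahler seminorm \cite{T2}. The product formula then reduces to a vanishing theorem on the closed unit disc over an arbitrary complete valued field. For functions and constant bounds this vanishing is due to Bartenwerfer \cite{Ba} and van der Put \cite{vdP}. For forms one cannot reduce to an algebraically closed field, since in characteristic $p$ such a field has no differentials. We use instead the Cauchy formula with kernel $\dlog(s-t)$, together with an estimate for residues. The estimate comes from two classical ideas in Milnor $K$-theory: the degree reduction of Bass and Tate \cite{BT}, and the description of forms as infinitesimal symbols \cite{vdK}. The splitting so obtained plays the role of Voevodsky's splitting of Mayer--Vietoris sequences on the affine line \cite{V}.

\subsection{The structure of the paper}

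The K\"ahler seminorm and the estimate for residues are treated in \S\ref{Sect:Norm}, and the vanishing theorem on the disc in \S\ref{Sect:Disc}. In \S\ref{Sect:Hodge} we define Hodge cohomology with modulus for singular pairs and prove the product formula. We deduce \eqref{Eq:Intro-push} and apply it to the irregular Hodge filtration. Transfers and representability occupy \S\ref{Sect:Real}. The appendix deals with Witt vectors.

\subsection{Notations and conventions}

The field $k$ is arbitrary until \S\ref{Sect:Real}. All differential forms are taken relative to $k$, and $\Om^*=\bigoplus_q\Om^q$. A \textit{normal crossing pair} $(Y,S)$ is a smooth separated $k$-scheme of finite type with a reduced divisor which is, Zariski locally, the pullback of a union of coordinate hyperplanes under an \'etale map to $\AA^n$.

A \textit{valued field} is an extension of $k$ with a non-archimedean real absolute value which is trivial on $k$. Multiplicative seminorms on $k$-algebras are also assumed trivial on $k$. For such a seminorm $x$ we write $\supp(x)$ for its kernel and $\cH(x)$ for its completed residue field.

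We use freely the continuity of sheaf cohomology. On spectral spaces and on compact Hausdorff spaces it commutes with filtered colimits of sheaves and with cofiltered limits of spaces. For spectral spaces see \cite[Ch.0, \S3.1]{FK}.

\section{The K\"ahler seminorm}\label{Sect:Norm}

\subsection{The definition and first properties}

A \textit{dlog form} of degree $q$ over a field $K$ is a $\ZZ$-linear combination of the forms $\dlog a_1\wedge\dots\wedge\dlog a_q$ with $a_l\in K^\times$.

\bigskip
\noin\textit{Definition} (cf.~\cite{T2}).
Let $K$ be a valued field and $\om\in\Om^q_K$. We put
\[ \|\om\|=\inf\Big\{\max_l|c_l| \ \Big|\ \om=\sum_l c_l\theta_l,\ c_l\in K,\ \theta_l \text{ a dlog form}\Big\}. \]
For $\rho>0$ let $\Om^q_K(\rho)$ be the group of forms with $\|\om\|<\rho$.
\bigskip

This is a non-archimedean seminorm on the $K$-vector space $\Om_K^q$, equal to the absolute value when $q=0$. It does not increase under extension of valued fields, and
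\[ \|\om\wedge\eta\|\leq\|\om\|\,\|\eta\|,\qquad \|d\om\|\leq\|\om\|. \]
If $R$ is a $k$-algebra, $\om\in\Om_R^q$ and $x$ is a multiplicative seminorm on $R$, then $\|\om\|_x$ denotes the seminorm of the image of $\om$ in $\Om^q_{\cH(x)}$. The next lemma is essentially in \cite{T2}. We include the short proofs.

\begin{Lemma}\label{Lemma:Basic}
\begin{enumerate}
\item[(i)] If $K$ is dense in $K'$, then $\Om^q_K\to\Om^q_{K'}$ preserves seminorms and has dense image. In particular $\Om^q_K/\Om^q_K(\rho)$ depends only on the completion of $K$.
\item[(ii)] Give $K(s)$ the Gauss norm with $|s|=r$. For a finite sum with $\alpha_n\in\Om^q_K$ and $\beta_n\in\Om^{q-1}_K$,
\[ \Big\|\sum_{n\in\ZZ}s^n(\alpha_n+\dlog s\wedge\beta_n)\Big\|=\max_n\, r^n\max(\|\alpha_n\|,\|\beta_n\|). \]
\item[(iii)] For $\om\in\Om^q_R$ the function $x\mapsto\|\om\|_x$ is upper semicontinuous.
\end{enumerate}
\end{Lemma}

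\pf
(i) Let $\widehat\Om^*$ be the separated completion of $\Om^*_K$, taken degree by degree. By continuity $d$ extends to a derivation $K'\to\widehat\Om^1$ with $\|da\|\leq|a|$. This gives a homomorphism $\Om^*_{K'}\to\widehat\Om^*$ which does not increase seminorms and which restricts to the canonical map on $\Om^*_K$. Hence seminorms are preserved. Density follows from $\|da-da'\|\leq|a-a'|$.

(ii) Call the right side $N(\om)$. Clearly $\|\om\|\leq N(\om)$. The usual proof of Gauss's lemma gives $N(g\om)=|g|N(\om)$ for $g\in K[s^{\pm1}]$, so $N$ extends to a seminorm on the $K(s)$-vector space $\Om^q_{K(s)}$. It is submultiplicative for the wedge product, and $N(dg)\leq|g|$. Thus $N\leq1$ on dlog forms, which gives $N(\om)\leq\|\om\|$.

(iii) Every form is a sum of terms $c\,da_1\wedge\dots\wedge da_q$, so its seminorm is locally bounded. Suppose that $\|\om\|_x<\rho$ and let $\mathfrak p=\supp(x)$. By (i) we can write, over $R_{\mathfrak p}$,
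\[ \om=\sum c_l\theta_l+\sum\big(g_l\eta_l+dg'_l\wedge\eta'_l\big). \]
Here $|c_l(x)|<\rho$, the $\theta_l$ are dlog forms with entries in $R_{\mathfrak p}^\times$, and $g_l,g'_l\in\mathfrak p$. Near $x$ the first sum has seminorm less than $\rho$. The seminorm of the second tends to $0$ as one approaches $x$.
\qed

\subsection{The residues}

Let $K$ be any extension of $k$. A form $\eta\in\Om^{q+1}_{K(s)}$ can be written uniquely as
\begin{equation}\label{Eq:Split}
\eta=\alpha+ds\wedge\beta,\qquad \alpha\in K(s)\otimes_K\Om^{q+1}_K,\quad \beta\in K(s)\otimes_K\Om^q_K.
\end{equation}
Let $\Sigma$ be a set of closed points of $\AA^1_K$. For $g\in K(s)$, the sum of the residues of $g\,ds$ at the geometric points above $\Sigma$ lies in $K$. Indeed it is the coefficient of $1/s$ in the expansion at infinity of the sum of the principal parts of $g$ along $\Sigma$. Applying this linear form to $\beta$ we obtain
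\[ \Res_\Sigma\eta\in\Om^q_K. \]
The construction commutes with extension of $K$.

\begin{Lemma}\label{Lemma:BT}
If $\theta$ is a dlog form, then so is $\Res_P\theta$ for every closed point $P$.
\end{Lemma}

\pf
Let $\varphi$ be the monic polynomial of $P$. We use induction on $\deg\varphi$, as in \cite{BT}. Forms regular at $P$ have no residue there. So we may assume that $\theta=\dlog\varphi\wedge\theta'$, where the entries of $\theta'$ are units at $P$. The residue depends only on the image of $\theta'$ in $\Om^q_{K[s]/(\varphi)}$, because the product of $\dlog\varphi$ with $\varphi\,\Om^q+d\varphi\wedge\Om^{q-1}$ is regular at $P$. We may therefore take the entries of $\theta'$ to be polynomials of degree less than $\deg\varphi$.

If $\deg\varphi=1$, the residue is $\theta'$. In general the residue theorem expresses it through the residues at points of smaller degree and the residue at infinity. The last one is covered by the case of degree one, in the coordinate $1/s$.
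\qed
\bigskip

Now let $K$ be complete and non-trivially valued. We recall the structure of the Berkovich affine line over $K$ from \cite[\S4.2]{Be}. It is a tree, ordered by
\[ z\leq y \quad\text{if}\quad |g(z)|\leq|g(y)| \text{ for all } g\in K[s]. \]
Call $y$ \textit{inner} if there is a point $z<y$, and in this case put $B_y=\{z\mid z\leq y\}$. Over a complete extension $K'$ of $K$, the preimage of $B_y$ is a finite disjoint union of sets $B_{y'}$, with $y'$ inner and lying over $y$. When $K'$ is algebraically closed these are closed discs.

We write $\Res_y$ for the sum of the residues at the closed points which lie in $B_y$. On a closed disc of radius $r$, the Laurent expansion on a thin annulus just outside it gives $|\Res_y(g\,ds)|\leq r|g(y)|$. By extension of scalars, $g\mapsto\Res_y(g\,ds)$ is continuous for the absolute value at $y$ in all cases.

\begin{Prop}\label{Prop:Res}
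For every inner point $y$ and every $\eta\in\Om^{q+1}_{K(s)}$,
\[ \|\Res_y\eta\|\leq\|\eta\|_y. \]
\end{Prop}

\pf
It suffices to show that $\|\Res_y(a\theta)\|\leq|a(y)|$ for $a\in K(s)^\times$ and a dlog form $\theta$. Choose $r>0$ with $r|a(y)|<1$. Let $K'$ be the completion of $K(\eps)$ for the Gauss norm with $|\eps|=r$, and let $\coprod B_{y'}$ be the preimage of $B_y$ over $K'$. By Lemma \ref{Lemma:BT},
\[ \Theta=\sum_{y'}\Res_{y'}\big(\dlog(1+\eps a)\wedge\theta\big) \]
is a dlog form over $K'$. Hence $\|\Theta\|\leq1$.

We have $\dlog(1+\eps a)=(a\,d\eps+\eps\,da)/(1+\eps a)$, and the geometric series for $1/(1+\eps a)$ converges at each $y'$. The continuity of residues gives
\[ \Theta=\sum_{n\geq0}(-\eps)^n\Big(-d\eps\wedge\Res_y(a^{n+1}\theta)+\eps\Res_y(a^n\,da\wedge\theta)\Big). \]
All terms lie in the $K'$-span of finitely many fixed forms and their coefficients converge, so the series converges for the seminorm. In every partial sum the coefficient of $\eps\dlog\eps$ is $-\Res_y(a\theta)$. Lemma \ref{Lemma:Basic}(i),(ii) now gives
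\[ r\,\|\Res_y(a\theta)\|\leq\|\Theta\|\leq1. \]
Let $r$ tend to $|a(y)|^{-1}$.
\qed

\section{The disc}\label{Sect:Disc}

In this section $K$ is complete and non-trivially valued.

\subsection{The Cauchy decomposition}

Fix an inner point $y$. For $g\in K(s)$ let $g_-$ be the sum of the principal parts of $g$ at its poles in $B_y$, and put $g_+=g-g_-$. Applying this to the coefficients in \eqref{Eq:Split}, we decompose each $\om\in\Om^q_{K(s)}$ as $\om=\om_++\om_-$.

\begin{Prop}\label{Prop:Cauchy}
We have $\|\om_+\|_z\leq\|\om\|_y$ if $z\in B_y$, and $\|\om_-\|_z\leq\|\om\|_y$ if $z\notin B_y$ or $z=y$.
\end{Prop}

\pf
Put $K'=\cH(z)$ and let $t\in K'$ be the image of $s$. Write $\Res$ for the sum of the residues over the preimage $\coprod B_{y'}$ of $B_y$. The rational point $t$ lies in this preimage exactly when $z\in B_y$. Since $g_-/(s-t)$ vanishes to order two at infinity,
\[ \Res\frac{g(s)\,ds}{s-t}=\begin{cases} g_+(t) & \text{if } z\in B_y,\\ -g_-(t) & \text{if } z\notin B_y.\end{cases} \]
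Write $\om=\alpha+ds\wedge\beta$. Over $K'(s)$,
\[ \dlog(s-t)\wedge\om=\frac{ds\wedge(\alpha+dt\wedge\beta)-dt\wedge\alpha}{s-t}. \]
So the residue of this form is the image in $\Om^q_{K'}$ of $\om_+$ in the first case, and of $-\om_-$ in the second. The seminorm of the form at each $y'$ is at most $\|\om\|_y$, and Prop.\ref{Prop:Res} gives both estimates. The estimate for $\om_-$ at $y$ follows from the one for $\om_+$.
\qed

\subsection{The vanishing theorem}

Let $\DD=\{|s|\leq1\}$ be the closed Berkovich disc over $K$, and fix $\rho>0$. We consider two cases:
\[ \begin{array}{llll}
\text{(I)} & \cE=\Om^q_{\AA^1_K}, & \Lambda^*=\Gamma(\AA^1_k,\Om^*), & b=0;\\[2pt]
\text{(II)} & \cE=\Om^q_{\AA^1_K}(\log 0), & \Lambda^*=\Gamma(\AA^1_k,\Om^*(\log 0)), & -1\leq b<0.
\end{array} \]
Put $\cM=\supp^{-1}\cE$, a sheaf on $\DD$. Let $\cM^<$ be the subsheaf of sections with
\[ \|\om\|_z<\rho\,|s(z)|^b \]
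at all points $z$. In case (I) the bound is the constant $\rho$. In case (II) there is no condition at the origin. By Lemma \ref{Lemma:Basic}(iii), a germ which satisfies the condition at a point satisfies it nearby. At the origin in case (II) this holds because $\|\om\|$ is locally bounded and $b<0$. Put $\cQ=\cM/\cM^<$.

For an inner point $y\in\DD$ let $C_y=(\DD\setminus B_y)\cup\{y\}$. The sets $B_y$ and $C_y$ are closed and connected, they cover $\DD$, and they meet only in $y$.

\begin{Lemma}\label{Lemma:Split}
Let $\cF$ be one of $\cM$, $\cM^<$, $\cQ$. Then
\[ \Gamma(B_y,\cF)\oplus\Gamma(C_y,\cF)\to\cF_y \]
is surjective.
\end{Lemma}

\pf
The decomposition $\om=\om_++\om_-$ proves this for $\cM$, and hence for $\cQ$. By Prop.\ref{Prop:Cauchy} it also proves it for $\cM^<$ in case (I).

Consider $\cM^<$ in case (II). Put $r=|s(y)|$ and $c=\|\om\|_y<\rho r^b$. Let $\lambda=\Res_y\om$, with $\lambda=0$ if $q=0$. Then $\|\lambda\|\leq c$ by Prop.\ref{Prop:Res}. Set
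\[ \om'_+=\om_++\dlog s\wedge\lambda,\qquad \om'_-=\om_--\dlog s\wedge\lambda. \]
These are sections of $\cM$ over $B_y$ and $C_y$ respectively. Away from the origin they satisfy the estimates of Prop.\ref{Prop:Cauchy}. This is enough at points with $|s|\leq r$, and in particular on all of $B_y$.

On the region $|s|>r$ of the affine line, the choice of $\lambda$ gives a convergent expansion
\[ \om'_-=\sum_{n\geq1}s^{-n}(\alpha_n+\dlog s\wedge\beta_n). \]
Apply Lemma \ref{Lemma:Basic}(ii) at the Gauss point of radius $r'>r$, and let $r'$ tend to $r$. We get $\|\alpha_n\|,\|\beta_n\|\leq cr^n$. Hence, for $|s(z)|>r$,
\[ \|\om'_-\|_z\leq c\,\frac{r}{|s(z)|}\leq c\Big(\frac{|s(z)|}{r}\Big)^b<\rho\,|s(z)|^b, \]
where the middle inequality uses $b\geq-1$.
\qed

\begin{Thm}\label{Thm:Disc}
We have $H^i(\DD,\cQ)=0$ for $i>0$, and the wedge product induces an isomorphism
\[ \bigoplus_{l=0,1}\big(\Om_K^{q-l}/\Om_K^{q-l}(\rho)\big)\otimes_k\Lambda^l\ \xrightarrow{\ \sim\ }\ H^0(\DD,\cQ). \]
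\end{Thm}

\pf
Let $\cF$ be $\cM^<$ or $\cQ$, and suppose that $0\neq\gamma\in H^i(\DD,\cF)$ with $i>0$. By continuity of cohomology and Zorn's lemma, there is a minimal closed connected subset $T$ on which $\gamma$ is non-zero. It is not a point, so it contains a segment $[z,z']$ with $z<z'$. Choose $y$ strictly between $z$ and $z'$. Then $T\cap B_y$ and $T\cap C_y$ are proper closed connected subsets of $T$, and $\gamma$ vanishes on both. By the Mayer--Vietoris sequence, $\gamma|_T$ comes from $H^{i-1}(\{y\},\cF)$. This group is zero if $i>1$. If $i=1$, the connecting map is zero by Lemma \ref{Lemma:Split}. This is a contradiction.

It follows that $H^0(\DD,\cQ)=H^0(\DD,\cM)/H^0(\DD,\cM^<)$. A rational function without poles on $\DD$ is a uniform limit of polynomials. So every class is represented by a finite sum
\[ \sum_{n\geq0}s^n(\alpha_n+\dlog s\wedge\beta_n), \]
with $\beta_0=0$ in case (I). If all $\alpha_n,\beta_n$ have seminorm less than $\rho$, this sum is a section of $\cM^<$. The converse follows from Lemma \ref{Lemma:Basic}(ii) at the Gauss point of radius $1$.
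\qed

\section{The Hodge cohomology with modulus}\label{Sect:Hodge}

\subsection{The sheaves on the Riemann--Zariski space}

\noin\textit{Definition.}
A \textit{modulus pair} $(X,D)$ is a separated $k$-scheme $X$ of finite type with an effective Cartier divisor $D$ such that $U=X\setminus D$ is smooth. A \textit{triple} $\fX=(X,D,A)$ is a modulus pair together with a real linear combination $A=\sum a_lD_l$ of effective Cartier divisors supported on $D$. The product of two triples is
\[ (X,D,A)\otimes(Y,E,B)=(X\times Y,\ D\times Y+X\times E,\ A\times Y+X\times B). \]
\medskip

Let $\cX$ be the inverse limit of the blowups of $X$ along closed subschemes supported on $D$. It is a spectral locally ringed space, with a projection $\pi:\cX\to X$ and an open immersion $\iota:U\to\cX$. Every proper morphism to $X$ which is an isomorphism over $U$ is dominated by such a blowup \cite[I.5.7.12]{RG}. So $\cX$ does not change when $(X,D)$ is replaced by a proper modification.

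We recall the description of the boundary $\partial\cX=\cX\setminus U$ from \cite{T1} and \cite[Ch.0, \S8.7 and Ch.II, \S3]{FK}. Suppose that $X=\Spec R$ and $D=(f)$. A point $\xi\in\partial\cX$ corresponds to a point $u\in U$ and a valuation ring $V\subsetneq\kappa(u)$ which contains the image of $R$ and satisfies $V[1/f]=\kappa(u)$. The local ring $\OO_\xi$ is the preimage of $V$ in $\OO_{U,u}$. Thus
\[ \OO_\xi[1/f]=\OO_{U,u},\qquad \fm_u=\bigcap_nf^n\OO_\xi,\qquad (\iota_*\Om^q_U)_\xi=\Om^q_{U,u}. \]
The localization of $V$ at the radical of $(f)$ has rank one. It defines an absolute value on $\kappa(u)$ with $0<|f|<1$, unique up to a power. We write $\|\cdot\|_\xi$ for the resulting seminorm on $\Om^q_{U,u}$, and put
\[ w_A(\xi)=\prod_l|f_l|^{-a_l}, \]
where $f_l$ is a local equation of $D_l$ at $\pi(\xi)$.

\bigskip
\noin\textit{Definition.}
Let $\Om^q_\fX\subset\iota_*\Om^q_U$ be the $\OO_\cX$-module of sections $\om$ such that
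\[ \|\om\|_\xi<w_A(\xi) \]
at every boundary point $\xi$ of their domain. We put
\[ R\Gamma(\fX,\Om^q)=R\Gamma(\cX,\Om^q_\fX),\qquad H^i(\fX,\Om^q)=H^i(\cX,\Om^q_\fX). \]
\bigskip

The inequality is unaffected by raising the absolute value to a power. To compute these groups, suppose again that $X=\Spec R$ and $D=(f)$. Let $\Lk(X)$ be the compact Hausdorff space of multiplicative seminorms on $R$ which are bounded by $1$ and satisfy $|f|=1/2$. We have maps
\[ \partial\cX\xrightarrow{\ \sigma\ }\Lk(X)\xrightarrow{\ \supp\ }U. \]

\begin{Lemma}\label{Lemma:Link}
The map $\sigma$ is continuous. Let $\cE$ be a quasi-coherent sheaf on $U$ and $\cQ$ a quotient of $\supp^{-1}\cE$. Then $\iota_*\cE$ maps onto the extension by zero of $\sigma^{-1}\cQ$. If $\cE^<$ is the kernel, there is a distinguished triangle
\[ R\Gamma(\cX,\cE^<)\to\Gamma(U,\cE)\to R\Gamma(\Lk(X),\cQ)\xrightarrow{+1}. \]
\end{Lemma}

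\pf
For $g\in R[1/f]$, $m>0$ and $n\in\ZZ$, each of the conditions $g^m\in f^nV$ and $f^n\in g^mV$ defines a quasi-compact open subset of $\partial\cX$. This subset lies between the preimages under $\sigma$ of the loci defined by the corresponding strict and weak inequalities. Hence $\sigma$ is continuous. Moreover the preimages of the neighborhoods of $x\in\Lk(X)$ are cofinal with a system of quasi-compact open sets whose intersection is $\sigma^{-1}(x)$. This fiber is irreducible, its generic point being the rank one valuation ring of $x$. Constant sheaves on an irreducible space are flasque, so $R\sigma_*\sigma^{-1}\cQ=\cQ$.

The natural map $(\iota_*\cE)|_{\partial\cX}\to\sigma^{-1}\supp^{-1}\cE$ is bijective on stalks. Finally $U$ is affine, and it is affine over each blowup of $X$. So $R\Gamma(\cX,\iota_*\cE)=\Gamma(U,\cE)$.
\qed
\bigskip

By the continuity of $\sigma$ and Lemma \ref{Lemma:Basic}(iii), the stalk of $\Om^q_\fX$ at $\xi$ is the whole preimage of $\Om^q_{\kappa(u)}(w_A(\xi))$ in $\Om^q_{U,u}$. In particular $\Om^q_\fX$ is a sheaf of the form $\cE^<$.

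\begin{Prop}\label{Prop:Etale}
The sheaves $R^i\pi_*\Om^q_\fX$ are quasi-coherent, and their formation commutes with \'etale base change on $X$.
\end{Prop}

\pf
We may assume that $X=\Spec R$ and $D=(f)$. Let $g\in R$, and let $e$ be the inclusion of the open subset of $\cX$ where $g$ is invertible. For quasi-coherence it suffices to show that
\[ Re_*e^{-1}\Om^q_\fX=\Om^q_\fX[1/g]. \]
This is clear on $U$. At a boundary point $\xi$, the stalk of the left side is the cohomology of $\Spec\OO_\xi[1/g]$. There are three possibilities.
\begin{itemize}
\item If $g\in\fm_u$, this space is the affine scheme $\Spec\OO_{U,u}[1/g]$. Both stalks are $\Om^q_{U,u}[1/g]$.
\item If $0<|g|<1$, it is $\Spec\OO_{U,u}$. Both stalks are $\Om^q_{U,u}$.
\item If $|g|=1$, it is the localization of $\cX$ at a boundary point with the same absolute value as $\xi$. Both stalks are $\Om^q_{\fX,\xi}$.
\end{itemize}

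Now let $X'\to X$ be \'etale with $X'$ affine, and let $\fX'$ be the induced triple. Consider the limit of the schemes $X_1\times_XX'$, where $X_1$ runs over the blowups of $X$. Let $\OO'$ be its local ring at a point above $\xi=(u,V)$. The ideal $\fm_u\OO'$ is $f$-divisible. The quotient $V'=\OO'/\fm_u\OO'$ is local and essentially \'etale over $V$, so it is a valuation ring with the same value group. Hence every finitely generated ideal of $\OO'$ containing a power of $f$ is principal. It follows that the limit is the Riemann--Zariski space of $\fX'$.

Let $K\subset K'$ be the fraction fields of $V\subset V'$. We have $K'^\times=K^\times V'^\times$ and $\Om^1_{V'}=V'\otimes_V\Om^1_V$. Therefore $\Om^q_{K'}(\rho)=V'\cdot\Om^q_K(\rho)$. By flatness the stalk of $\Om^q_{\fX'}$ is $\OO'\otimes_{\OO_\xi}\Om^q_{\fX,\xi}$.

Let $\cF_1$ be the direct image of $\Om^q_\fX$ on $X_1$. It is quasi-coherent by the first part, and $\Om^q_\fX$ is the colimit of the inverse images of the $\cF_1$. By the computation of stalks, $\Om^q_{\fX'}$ is obtained in the same way from the pullbacks of the $\cF_1$ to $X_1\times_XX'$. The assertion follows from flat base change on each $X_1$ and passage to the limit.
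\qed

\subsection{The product formula}

Let $\fY=(Y,S,B)$ be a triple in which $(Y,S)$ is a normal crossing pair. Put
\[ \Om^q_Y\langle B\rangle=\Om^q_Y(\log S)(\ceil{B}-S). \]
Along each component of $S$, the coefficient of $\ceil{B}-S$ is less than that of $B$. So a section of this sheaf has seminorm less than $w_B$ at an absolute value centered on $S$. At an absolute value centered outside $S$ it has seminorm at most $1=w_B$. Sections of $\Om^q_\fX$ behave in the same way with respect to $D$ and $w_A$. An absolute value at the boundary of $\fX\otimes\fY$ is centered on $D$ or on $S$. Hence the exterior product of two such sections lies in $\Om^*_{\fX\otimes\fY}$.

\begin{Thm}\label{Thm:Product}
For every triple $\fX$ and every $\fY$ as above, the exterior product is a quasi-isomorphism
\[ R\Gamma(\fX,\Om^*)\otimes_kR\Gamma\big(Y,\Om^*_Y\langle B\rangle\big)\ \xrightarrow{\ \sim\ }\ R\Gamma(\fX\otimes\fY,\Om^*). \]
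\end{Thm}

\pf
By Mayer--Vietoris we may assume that $X=\Spec R$ and $D=(f)$, and that $Y$ is affine and \'etale over $\AA^n$, with $S$ and $B$ pulled back from coordinate hyperplanes. By Prop.\ref{Prop:Etale} we may then replace $Y$ by $\AA^n$. Since $\fX$ is arbitrary, the factors of $\AA^n$ can be added one at a time. Two cases remain:
\[ \text{(I)}\quad\fY=(\AA^1,\emptyset,0),\qquad\qquad\text{(II)}\quad\fY=(\AA^1,[0],a[0]). \]
Let $s$ be the coordinate of $\AA^1$, let $Z=X\times\AA^1$, and let $H$ be the divisor $s=0$. In case (I) put $a=m=b=0$ and $\cE=\Om^q_{U\times\AA^1}$. In case (II) put
\[ m=1-\ceil{a},\qquad b=-a-m\in[-1,0),\qquad \cE=s^m\,\Om^q_{U\times\AA^1}(\log H). \]
With the notation of \S\ref{Sect:Disc}, in both cases $\Gamma(Y,\Om^*_Y\langle B\rangle)=s^m\Lambda^*$.

\medskip
\noin\textit{Step 1: blowups along $D$ only.}
Let $\cZ$ and $\Lk(Z)$ be the spaces attached to the pair $(Z,(f))$. Define $\cE^<$ on $\cZ$, and the corresponding quotient $\cQ_Z$ on $\Lk(Z)$, by the inequality $\|\om\|<w_A|s|^{-a}$. In case (II) no condition is imposed where $s=0$. As in \S\ref{Sect:Disc} this is an open condition on germs. We claim that
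\begin{equation}\label{Eq:Step1}
\bigoplus_{l=0,1}R\Gamma(\fX,\Om^{q-l})\otimes_ks^m\Lambda^l\ \xrightarrow{\ \sim\ }\ R\Gamma(\cZ,\cE^<).
\end{equation}

Let $\cQ^q_X$ be the quotient sheaf on $\Lk(X)$ which defines $\Om^q_\fX$. The fiber of the projection $\mathrm{pr}:\Lk(Z)\to\Lk(X)$ over $x$ is the disc $\DD$ over $\cH(x)$. Division by $s^m$ maps the restriction of $\cQ_Z$ to this fiber to the sheaf $\cQ$ of \S\ref{Sect:Disc}, with $\rho=w_A(x)$. This map is bijective on stalks by Lemma \ref{Lemma:Basic}(i). Proper base change and Thm.\ref{Thm:Disc} give
\[ R\,\mathrm{pr}_*\cQ_Z=\bigoplus_{l=0,1}\cQ_X^{q-l}\otimes_ks^m\Lambda^l. \]
We also have $\Gamma(U\times\AA^1,\cE)=\bigoplus_l\Gamma(U,\Om^{q-l})\otimes_ks^m\Lambda^l$. Comparing the triangles of Lemma \ref{Lemma:Link} for $X$ and for $Z$, we obtain \eqref{Eq:Step1}.

This settles case (I), and therefore the theorem whenever $S$ is empty.

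\medskip
\noin\textit{Step 2: a smooth divisor.}
From now on we are in case (II). The Riemann--Zariski space of $\fY$ is $\AA^1$ itself. Lemma \ref{Lemma:Basic}(ii) with $K=k$ shows that $\Om^*_\fY=s^m\Om^*_{\AA^1}(\log0)$. Apply the case just settled to $\fY\otimes(U,\emptyset,0)$. It shows that the direct image $R\pi_*\Om^q$ for the triple $(U\times\AA^1,H,aH)$ is the sheaf $\cE$, placed in degree $0$.

\medskip
\noin\textit{Step 3: the remaining blowups.}
Let $\cZ'$ be the Riemann--Zariski space of $(Z,(fs))$ and $\nu:\cZ'\to\cZ$ the projection. In view of \eqref{Eq:Step1}, it remains to prove that
\[ R\nu_*\Om^q_{\fX\otimes\fY}=\cE^<. \]
Over $U\times\AA^1$ this is Step 2. Let $\xi=(u,V)$ be a boundary point of $\cZ$.

Suppose that $s\notin\fm_u$. Then $s$ divides a power of $f$ in $\OO_\xi$, hence also near the image of $\xi$ in some blowup of $Z$. Thus $\nu$ is an isomorphism over a neighborhood of $\xi$, and the two sheaves have the same definition there.

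Suppose that $s\in\fm_u$. The stalk $N$ of $R\nu_*\Om^q_{\fX\otimes\fY}$ at $\xi$ is the cohomology of $\nu^{-1}(\Spec\OO_\xi)$. At each boundary point of $\cZ'$ in this set we have $0<|s|\leq|f|^n$ for all $n$, and so $|f|=1$. Therefore $f$ acts bijectively on the restriction of the sheaf to this set, and $N=N[1/f]$.

Now apply the quasi-coherence in Prop.\ref{Prop:Etale} to the affine neighborhoods $W$ of the images of $\xi$ in the blowups of $Z$. Together with Step 2 it gives
\[ N[1/f]=\varinjlim_W\Gamma(W[1/f],\cE)=\cE_u. \]
This is the stalk of $\cE^<$ at $\xi$.
\qed

\subsection{The normal crossing case}

\begin{Cor}\label{Cor:SNC}
Let $(X,S)$ be a normal crossing pair, $A$ a real divisor supported on $S$, and $\fX=(X,S,A)$. Then
\[ R\pi_*\Om^q_\fX=\Om^q_X(\log S)(\ceil{A}-S). \]
\end{Cor}

\pf
Apply Thm.\ref{Thm:Product} with $\Spec k$ as the first factor and the affine open subsets of $X$ as the second.
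\qed

\begin{Cor}\label{Cor:Blowup}
With the same notation, let $\mu:X'\to X$ be proper and an isomorphism over $U$. Suppose that $X'$ and $S'=\mu^{-1}(S)_{\mathrm{red}}$ form a normal crossing pair. Then
\begin{align*}
R\mu_*\,\Om^q_{X'}(\log S')(\ceil{\mu^*A}-S')&=\Om^q_X(\log S)(\ceil{A}-S),\\
R\mu_*\,\Om^q_{X'}(\log S')(\flr{\mu^*A})&=\Om^q_X(\log S)(\flr{A}).
\end{align*}
\end{Cor}

\pf
The triples $(X,S,A)$ and $(X',S',\mu^*A)$ have the same Riemann--Zariski space and define the same sheaves on it. So the first formula follows from Cor.\ref{Cor:SNC} for both. For the second, replace $A$ by $A+\eps S$ with $\eps>0$ small.
\qed
\bigskip

Cor.\ref{Cor:SNC} also compares two compactifications when no third smooth one is known to dominate them. Here is an example. Let $h$ be a regular function on $U$. Let $(X,S)$ be a proper normal crossing pair with interior $U$, on which $h$ extends to a morphism to $\PP^1$ with pole divisor $P$. For $\lambda\in\RR$, the \textit{irregular Hodge filtration} of \cite{Yu} is given by the complex $F^\lambda_X$ with differential $d+dh$ and terms
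\[ \Om^q_X(\log S)(\flr{(q-\lambda)P}),\qquad q\geq\lambda. \]
Over the complex numbers the next statement is proved in \cite[\S1]{Yu}.

\begin{Cor}
Over any field, $\HH^i(X,F^\lambda_X)$ is determined by $(U,h)$ and $\lambda$ up to canonical isomorphism.
\end{Cor}

\pf
All choices of $X$ have the same space $\cX$ and the same function $w_P$. Let $F^\lambda_{\eps S}$ be the complex on $\cX$ whose term in degree $q\geq\lambda$ is the sheaf $\Om^q$ of the triple $(X,S,(q-\lambda)P+\eps S)$. It is stable under $d+dh$ because $\|dh\|\leq w_P$. By Cor.\ref{Cor:SNC} its hypercohomology is $\HH^i(X,F^\lambda_X)$ for all small $\eps>0$. Thus
\[ \HH^i(X,F^\lambda_X)=\varprojlim_{\eps\to0}\HH^i(\cX,F^\lambda_{\eps S}). \]
For a second choice $(X',S')$ there is an $n$ such that $S\leq nS'$ and $S'\leq nS$ on a common modification, which may be singular. So the two inverse systems are cofinal in each other.
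\qed

\section{The realization}\label{Sect:Real}

In this section $k$ is perfect. We regard a modulus pair $(X,D)$ as the triple $(X,D,D)$.

\bigskip
\noin\textit{Definition.}
For a modulus pair $\fX=(X,D)$ put
\[ \MOm^q(\fX)=H^0(\fX,\Om^q)\subset\Gamma(U,\Om^q). \]
\medskip

Explicitly, consider a valued field $L$ and a morphism from the spectrum of its valuation ring to $X$ which sends the generic point into $U$ and the closed point into $D$. Then $\om$ lies in $\MOm^q(\fX)$ if and only if
\begin{equation}\label{Eq:Valuative}
\|\om|_L\|<|f|^{-1}
\end{equation}
for all such morphisms, where $f$ is a local equation of $D$. For $q=0$ and $X=\Spec R$ normal with $D=(f)$, the condition at the generic points of $D$ shows that this module is $f^{-1}\sqrt{(f)}$. This is the module considered in \cite{KM1}.

\subsection{The transfers}

We use the following theorem of R\"ulling \cite[Appendix A]{KSY}, which rests on \cite{CR}: on smooth $k$-schemes, the presheaf $\Om^q$ with its usual pullbacks extends to a presheaf with transfers. As usual we extend it to essentially smooth schemes by passing to the limit. For a finite extension $L/K$ of finitely generated fields over $k$, the transpose of the graph of $\Spec L\to\Spec K$ gives a map $\Tr_{L/K}:\Om^q_L\to\Om^q_K$. These maps are transitive in towers.

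\begin{Lemma}\label{Lemma:Trace}
Fix an absolute value on $K$. For $\eta\in\Om^q_L$ we have
\[ \|\Tr_{L/K}\eta\|\leq\max_v\|\eta\|_v, \]
where $v$ runs over the extensions of the absolute value to $L$.
\end{Lemma}

\pf
We need and prove this only for a non-trivial absolute value. By transitivity we may assume that $L=K[s]/(\varphi)$ with $\varphi$ monic. Lift $\eta$ to $\tilde\eta\in\Om^q_{K[s]}$. We first check the classical formula
\begin{equation}\label{Eq:Trace}
\Tr_{L/K}\eta=\Res(\dlog\varphi\wedge\tilde\eta),
\end{equation}
where $\Res$ is the sum of all residues on $\AA^1_K$.

If $\varphi$ is separable, pull back to a splitting field. This is injective on forms, and both sides become the sum of the values of $\tilde\eta$ at the roots. If $\varphi$ is inseparable, the divisor of $\varphi(s)+ts$ is a finite correspondence from $\Spec K[t]$ to $\Spec K[s]$. The transfer of $\tilde\eta$ along it and the form $\Res(\dlog(\varphi+ts)\wedge\tilde\eta)$ both lie in the free module $\Om^q_{K[t]}$. They agree over $K(t)$, where the polynomial is separable. Restriction to $t=0$ gives \eqref{Eq:Trace}.

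Now extend scalars to the completion of $K$. The zeros $z_v$ of $\varphi$ on the Berkovich line correspond to the extensions $v$. Choose inner points $y_v>z_v$ so close to $z_v$ that the sets $B_{y_v}$ are disjoint. By \eqref{Eq:Trace} and Prop.\ref{Prop:Res},
\[ \|\Tr_{L/K}\eta\|\leq\max_v\|\tilde\eta\|_{y_v}. \]
Let $y_v$ tend to $z_v$ and use Lemma \ref{Lemma:Basic}(iii).
\qed
\bigskip

Let $\fX=(X,D)$ and $\fX'=(X',D')$ be modulus pairs. Recall from \cite{KMSY1} that an elementary finite correspondence $\Gamma\subset U\times U'$ is a \textit{modulus correspondence} if the normalization $\tilde\Gamma$ of its closure in $X\times X'$ is proper over $X$ and satisfies $D|_{\tilde\Gamma}\geq D'|_{\tilde\Gamma}$.

\begin{Prop}\label{Prop:Transfer}
The transfer along a modulus correspondence $\Gamma$ maps $\MOm^q(\fX')$ into $\MOm^q(\fX)$.
\end{Prop}

\pf
Let $\om\in\MOm^q(\fX')$. Let $\xi=(u,V)$ be a boundary point of $\cX$, and give $K=\kappa(u)$ the corresponding absolute value. The composite of $\Gamma$ with $\Spec K\to U$ is a cycle $\sum n_zz$ supported on the fiber of $\Gamma$ over $u$. Hence
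\[ (\Gamma^*\om)|_K=\sum_zn_z\Tr_{\kappa(z)/K}\big(\om|_{\kappa(z)}\big). \]
Fix $z$ and an extension of the absolute value to $L=\kappa(z)$. Lift $z$ to $\tilde\Gamma$ and extend the absolute value further. By the valuative criterion of properness it has a center on $\tilde\Gamma$, so the absolute value of $L$ has a center on $X'$. The modulus condition gives $|f|\leq|f'|$ for local equations of $D$ and $D'$.

If the center lies on $D'$, then $\|\om|_L\|<|f'|^{-1}\leq|f|^{-1}$ by \eqref{Eq:Valuative}. Otherwise $\om$ is regular at the center, and $\|\om|_L\|\leq1<|f|^{-1}$. Lemma \ref{Lemma:Trace} now gives $\|\Gamma^*\om\|_\xi<|f|^{-1}$.
\qed

\subsection{The representability}

We state the facts needed from \cite{KMSY1,KMSY3}. Let $F$ be an additive presheaf on the category of modulus pairs and modulus correspondences. For a pair $\fX=(X,D)$, evaluation on \'etale $X$-schemes with the induced divisor gives a presheaf $F_\fX$. The presheaves $F$ for which every $F_\fX$ is a Nisnevich sheaf form a Grothendieck abelian category $\MNST$. It contains the representable presheaves $\Ztr(\fX)$, and by \cite{KMSY1}
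\begin{equation}\label{Eq:Ext}
\Ext^i_{\MNST}(\Ztr(\fX),F)=\varinjlim_{\fX_1}H^i_{\mathrm{Nis}}(X_1,F_{\fX_1}).
\end{equation}
Here $\fX_1=(X_1,D|_{X_1})$ runs over the modulus pairs with $X_1\to X$ proper and an isomorphism over $U$. The category $\MDM(k)$ is the quotient of $D(\MNST)$ by the localizing subcategory generated by the cones of the maps
\[ \Ztr(\fX\otimes\cube)\to\Ztr(\fX). \]
The motive $M(\fX)$ is the image of $\Ztr(\fX)$.

\begin{Thm}\label{Thm:Rep}
Let $k$ be a perfect field. The presheaf $\MOm^q$ belongs to $\MNST$, and for every modulus pair $\fX=(X,D)$ and every $i$,
\[ \Hom_{\MDM(k)}\big(M(\fX),\MOm^q[i]\big)=H^i(\fX,\Om^q). \]
If $X$ and $S=D_{\mathrm{red}}$ form a normal crossing pair, this group is
\[ H^i\big(X,\Om^q_X(\log S)(D-S)\big). \]
\end{Thm}

\pf
By Prop.\ref{Prop:Transfer}, $\MOm^q$ is a presheaf on modulus correspondences. By Prop.\ref{Prop:Etale}, $(\MOm^q)_\fX$ is the \'etale sheaf attached to the quasi-coherent sheaf $\pi_*\Om^q_\fX$. So $\MOm^q$ lies in $\MNST$, and the Nisnevich cohomology in \eqref{Eq:Ext} can be computed in the Zariski topology. Blowups are cofinal among the $X_1$. Passing to the limit we get
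\[ \Ext^i_{\MNST}(\Ztr(\fX),\MOm^q)=H^i(\fX,\Om^q). \]

For $\fY=\cube$, the sheaves in Thm.\ref{Thm:Product} are $\OO_{\PP^1}$ and $\Om^1_{\PP^1}(\log\infty)\cong\OO_{\PP^1}(-1)$. Their total cohomology is spanned by the constant function $1$. Hence the pullback
\[ H^i(\fX,\Om^q)\to H^i(\fX\otimes\cube,\Om^q) \]
is bijective for all $\fX$ and $i$. Thus $\MOm^q$ is right orthogonal to the localizing subcategory which defines $\MDM(k)$, and morphisms into it do not change on passing to the quotient. This proves the first formula. The second is Cor.\ref{Cor:SNC} with $A=D$.
\qed

\begin{Cor}
Over any perfect field the motives $M(\PP^1,m\cdot\infty)$, $m\geq1$, are pairwise non-isomorphic.
\end{Cor}

\pf
By Thm.\ref{Thm:Rep}, the $k$-vector space of morphisms from this motive to $\MOm^0$ is $H^0(\PP^1,\OO(m-1))$, which has dimension $m$.
\qed
\bigskip

\noin\textit{Remark.}
If $X$ is proper and $\fX$ has a modification with normal crossings, the groups $H^i(\fX,\Om^q)$ are finite dimensional. We do not prove finiteness for other proper pairs, and the theorem does not need it.

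\appendix
\section{The case of Witt vectors}

Let $k$ be perfect of characteristic $p>0$. For a valued field $K$ and $a=(a_0,\dots,a_{n-1})\in W_n(K)$ put
\[ \|a\|=\max_l|a_l|^{p^{n-1-l}}. \]
This is the multiplicative form of the Brylinski--Kato filtration, which is used for the same purpose in \cite{Ko}. The polynomials which define the sum and the difference of Witt vectors are weighted homogeneous, so $\|a\pm a'\|\leq\max(\|a\|,\|a'\|)$.

For a triple $\fX=(X,D,A)$ let $W_{n,\fX}\subset\iota_*W_n\OO_U$ be the subsheaf defined by $\|a\|_\xi<w_A(\xi)$. For a modulus pair put $\underline{\mathrm M}W_n(\fX)=H^0(\cX,W_{n,\fX})$. If $(X,S)$ is a normal crossing pair, let $W_n\OO_X\langle A\rangle$ be the sheaf of Witt vectors whose $l$-th component lies in $\OO_X(\ceil{A/p^{n-1-l}}-S)$.

\begin{Thm}\label{Thm:Witt}
The presheaf $\underline{\mathrm M}W_n$ belongs to $\MNST$, and for every modulus pair $\fX=(X,D)$,
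\[ \Hom_{\MDM(k)}\big(M(\fX),\underline{\mathrm M}W_n[i]\big)=H^i(\cX,W_{n,\fX}). \]
If $(X,D_{\mathrm{red}})$ is a normal crossing pair, this group is $H^i(X,W_n\OO_X\langle D\rangle)$.
\end{Thm}

\pf
The commutative algebraic group $W_n$ is a presheaf with transfers, in which a zero-cycle acts by summing over its geometric points with multiplicities \cite[\S3]{SS}. The inequality above therefore gives the analogue of Lemma \ref{Lemma:Trace}. The proof of Prop.\ref{Prop:Transfer} then applies unchanged.

For any triple, Verschiebung and restriction give an exact sequence
\[ 0\to\Om^0_{(X,D,A)}\xrightarrow{V^{n-1}}W_{n,(X,D,A)}\to W_{n-1,(X,D,A/p)}\to0. \]
It is exact on sections over every open set, since a vector can be lifted by appending a zero. Induction on $n$, for all real $A$ at once, yields three statements.
\begin{itemize}
\item By Prop.\ref{Prop:Etale}, $\pi_*W_{n,\fX}$ defines an \'etale sheaf which is a successive extension of quasi-coherent sheaves. So its Zariski and Nisnevich cohomology agree.
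\item By Thm.\ref{Thm:Product}, the cohomology of $W_{n,\fX}$ is unchanged by the product with $(\PP^1,\infty,a\cdot\infty)$ for $0<a\leq1$. This range of $a$ is stable under division by $p$.
\item By Cor.\ref{Cor:SNC}, $R\pi_*W_{n,\fX}=W_n\OO_X\langle A\rangle$ in the normal crossing case.
\end{itemize}
One concludes as in the proof of Thm.\ref{Thm:Rep}.
\qed

\end{document}
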